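\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Sharp Superposition for Dynamical Systems]{A Sharp Kolmogorov Superposition Theorem for Dynamical Systems and Time-Invariant Operators}
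\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's thirteenth problem, Kolmogorov superposition, dynamical dimension, mean dimension, shift embedding}

\begin{document}

\begin{abstract}
Kolmogorov showed that every continuous function of $k$ variables is a sum of $2k+1$ terms, each built from addition and functions of one variable. We prove the same statement for continuous time-invariant operators of $k$ signals. The number $2k+1$ is optimal for $k\ge2$. More generally, if a homeomorphism has dynamical dimension less than $m/2$, then for $m$ generic observables every continuous function is a sum of $m$ functions, each depending on the time series of one observable. This contains both the Kolmogorov--Ostrand theorem and Shi's recent sharp shift embedding theorem, with no loss in the constant. The proof combines polynomial perturbations with a square function estimate for ergodic averages.
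\end{abstract}
\maketitle

\section{Introduction}

Hilbert's thirteenth problem asks whether functions of several variables can be assembled from functions of fewer variables. For continuous functions it was solved in 1957 by Arnold \cite{Arn} and Kolmogorov \cite{Kol}. Kolmogorov found functions $\varphi_{ip}\in C([0,1])$ such that every $F\in C([0,1]^k)$ can be written as
\begin{equation}\label{eq:kol}
 F(x_1,\dots,x_k)=\sum_{i=1}^{2k+1}H_i\Bigl(\sum_{p=1}^k\varphi_{ip}(x_p)\Bigr)
\end{equation}
with continuous $H_i$. Ostrand \cite{Ost} extended this to products of compact metrizable spaces, with $2n+1$ terms when the dimensions add up to $n$. Sternfeld \cite{Ste} proved that a compact metrizable space of dimension $n\ge2$ needs $2n+1$ terms, whatever the inner functions are.

Now replace the numbers $x_p$ by signals $x_p\in[0,1]^\Z$. By an \textit{operator} we mean a map between sequence spaces that is continuous for the product topologies and commutes with the shift. Hilbert's problem becomes: \textit{Is every operator of several signals a superposition of addition and operators of one signal?} Time invariance is the whole difficulty, since without it one could interleave $k$ signals into one. Applying \eqref{eq:kol} to windows of length $n$ handles operators of memory $n$, but the number of terms then grows with $n$. We have not seen this question in print, and we know of no earlier result that gives finitely many terms, even for two signals.

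A representation such as \eqref{eq:kol} forces the inner sums to separate points. The question is therefore a strong form of the shift embedding problem, which asks when a system $(X,T)$ embeds equivariantly in $([0,1]^m)^\Z$. That problem is governed, for infinite minimal systems, by the mean dimension of Gromov \cite{Gro} and Lindenstrauss--Weiss \cite{LW}. Lindenstrauss \cite{Lin} embedded such systems when $\mdim(X,T)<m/36$. Gutman and Tsukamoto \cite{GT} reached $m/2$, which is optimal by \cite{LT}. Levin \cite{Lev} showed that the embeddings are generic, using covers of Kolmogorov--Ostrand type. Gutman and Liu \cite{GL} proved genericity for free actions of amenable groups with the uniform Rokhlin property and comparison.

For general systems mean dimension is not the right invariant, even in the absence of periodic points \cite{DL}. Meyerovitch \cite{Mey} introduced the \textit{dynamical dimension} $\ddim(X,T)$, which equals the covering dimension when $T$ is the identity and the mean dimension for infinite minimal systems. Shi \cite{Shi} then proved that a generic observable embeds $(X,T)$ in $([0,1]^m)^\Z$ whenever $\ddim(X,T)<m/2$.

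We show that the same inequality yields superpositions. For $f\in C(X)$ write
\[
 f^\Z:X\to\R^\Z,\qquad f^\Z(x)=(f(T^tx))_{t\in\Z}.
\]

\begin{theoremA}\label{thm:main}
For $1\le p\le k$, let $T_p$ be a homeomorphism of a nonempty compact metrizable space $X_p$. Suppose that
\[
 d_*:=\sum_{p=1}^k\ddim(X_p,T_p)<\frac m2 .
\]
Then there is a dense $G_\delta$ set of families $(\varphi_{ip})\in\prod_{p=1}^kC(X_p)^m$ with the following property. Every $F\in C(X_1\times\dots\times X_k)$ can be written as
\[
 F(x_1,\dots,x_k)=\sum_{i=1}^mH_i\Bigl(\sum_{p=1}^k\varphi_{ip}^\Z(x_p)\Bigr),
\]
where $H_i\in C(\R^\Z)$ and $\|H_i\|_\infty\le C\|F\|_\infty$. The constant $C$ depends only on $m$ and $d_*$.
\end{theoremA}

Periodic points are allowed, and no marker property is assumed. When every $T_p$ is the identity, this is the Kolmogorov--Ostrand theorem. When every $T_p$ is the shift on $[0,1]^\Z$, it answers the question above.

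\begin{corollaryA}\label{cor:op}
For every $k\ge1$ there are operators $\Phi_{ip}:[0,1]^\Z\to\R^\Z$ such that every operator $\Psi:([0,1]^\Z)^k\to\R^\Z$ has the form
\[
 \Psi(x_1,\dots,x_k)=\sum_{i=1}^{2k+1}\Psi_i\Bigl(\sum_{p=1}^k\Phi_{ip}(x_p)\Bigr)
\]
with operators $\Psi_i:\R^\Z\to\R^\Z$. For $k\ge2$, fewer terms do not suffice, even if the inner sums are replaced by arbitrary fixed operators $([0,1]^\Z)^k\to\R^\Z$.
\end{corollaryA}

The case of a single system strengthens Shi's theorem.

\begin{corollaryA}\label{cor:one}
Suppose that $\ddim(X,T)<m/2$. For generic $(f_1,\dots,f_m)\in C(X,[0,1]^m)$, every $F\in C(X)$ equals $\sum_iH_i\circ f_i^\Z$ for some $H_i\in C([0,1]^\Z)$. Moreover, every finite signed Borel measure $\nu$ on $X$ satisfies
\[
 \|\nu\|\le C\sum_{i=1}^m\bigl\|(f_i^\Z)_*\nu\bigr\|
\]
in the total variation norm. This applies to every infinite minimal system with $\mdim(X,T)<m/2$.
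\end{corollaryA}

Point masses give back the embedding theorem. The new conclusion is that a measure on $X$ is determined, stably, by the $m$ separate laws of the scalar time series, with no knowledge of their joint law. The inequality $d_*<m/2$ cannot be relaxed, because the minimal systems of mean dimension $m/2$ in \cite{LT} do not even embed in $([0,1]^m)^\Z$.

We call each inner sum $f_i=\sum_p\varphi_{ip}$ a \textit{channel}. The proof first divides the local dimension of $X$ among the channels. This gives functions $\theta_i\ge0$ with $\sum_i\theta_i\le a<m/2$, where $\theta_i$ is a time average of the dimension carried by channel $i$. The main step is a \textit{collision inequality}, Proposition~\ref{prop:collision}. After a small perturbation of $f_i$, any two points that are not close to each other satisfy
\begin{equation}\label{eq:intro}
 f_i^\Z(x)=f_i^\Z(y)\quad\Longrightarrow\quad\theta_i(x)+\theta_i(y)\ge1-5\eps .
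\end{equation}
Since the right side is a sum of a function of $x$ and a function of $y$, it produces outer functions, and Kolmogorov's iteration applies.

To prove \eqref{eq:intro} we perturb by polynomials in partition-of-unity coordinates and compare the rank of the collision equations with the dimension of the values occurring in them. This technique is due to Gutman and Liu \cite[Section~5]{GL}; polynomial perturbations of delay maps appear already in \cite{SYC}. The count succeeds when the dimension carried by the channel is low in every window near time $0$. That is enough for embeddings, where all channels are used together and their total is low everywhere. A single channel, however, may be low in the future and high in the past.

Our new device deals with such orbits. We work at many time scales. Where the moving average of the dimension varies, it is locally monotone and can serve as a clock. A square function estimate shows that few times see such variation at many scales. The coordinates at those times can therefore be stamped with the clock and sent, at negligible cost, to any nearby window with room to spare.

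\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls standard facts. Section~\ref{sec:split} divides the dimension among the channels. Section~\ref{sec:super} states the collision inequality and deduces Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:proof} proves the inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Throughout, $X=X_1\times\dots\times X_k$ and $T=T_1\times\dots\times T_k$. A function on $X_p$ is also regarded as a function on $X$. Functions are real-valued unless stated otherwise, and function spaces carry the uniform norm. Intervals of times consist of integers, and their length is their cardinality. We put
\[
 A_rg=\frac1r\sum_{t=0}^{r-1}g\circ T^t .
\]
For $z$ in the standard simplex $\Delta^{J-1}\subset\R^J$, let $\supp z$ be the set of indices of its nonzero coordinates.

A function $f$ \textbf{separates} a pair $(x,y)$ on a finite set $W\subset\Z$ if $f(T^sx)\ne f(T^sy)$ for some $s\in W$. If $f$ separates all pairs of a compact set on $W$, then so does every function close enough to $f$.

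\subsection{Dynamical dimension}
For a finite open cover $\mathcal V$, let $\ord(\mathcal V,z)+1$ be the number of its members that contain $z$. Following \cite{Mey}, define
\[
 \ddim(Y,S)=\sup_{\mathcal U}\ \inf_{\mathcal V}\ \sup_\mu\int_Y\ord(\mathcal V,z)\,d\mu(z).
\]
Here $\mathcal U$ is a finite open cover of $Y$, $\mathcal V$ is a finite open refinement of $\mathcal U$, and $\mu$ is an $S$-invariant Borel probability measure. We use two results of that paper, and only for the corollaries. The shift on $[0,1]^\Z$ has dynamical dimension $1$ \cite[Section~8]{Mey}. For infinite minimal systems, $\ddim=\mdim$ \cite[Theorem~9.2]{Mey}.

\begin{lemma}\label{lem:avg}
If $g\in C(Y)$ and $\sup_\mu\int g\,d\mu<a$, then $A_rg\le a$ everywhere for all large $r$.
\end{lemma}

\begin{proof}
Otherwise a weak* limit of empirical measures along longer and longer orbit segments is an invariant measure with $\int g\,d\mu\ge a$.
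\end{proof}

\subsection{Insertion and semialgebraic sets}
We use the following insertion theorem \cite{Ton}. If $u\le v$ are real functions on a metrizable space, with $u$ upper and $v$ lower semicontinuous, then some continuous $h$ satisfies $u\le h\le v$.

We also use three facts from \cite[Sections~2.8 and~9.3]{BCR}. Let $Z$ and $\mathcal I\subset Z\times\R^n$ be semialgebraic.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If all fibres of $\mathcal I$ over $Z$ have dimension at most $e$, then $\dim\mathcal I\le\dim Z+e$.
\item The projection of $\mathcal I$ to $\R^n$ is semialgebraic, of dimension at most $\dim\mathcal I$.
\item A semialgebraic subset of $\R^n$ of dimension less than $n$ is nowhere dense.
\end{enumerate}

\section{Dividing the dimension among the channels}\label{sec:split}

The next lemma turns one cover into $m$ partitions of unity whose local dimensions add up to at most the order of the cover. It is a form of Ostrand's covering lemma \cite{Ost}; compare \cite[Section~2]{Mey}. The forest argument is the usual one for generic tropical hyperplanes \cite{DS}.

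\begin{lemma}\label{lem:split}
Let $\mathcal V=(V_1,\dots,V_J)$ be an open cover of a compact metrizable space $Y$. There are continuous maps $\psi_i:Y\to\Delta^{J-1}$ and $g_i:Y\to[0,J]$, $1\le i\le m$, such that for all $z\in Y$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item if $n\in\supp\psi_i(z)$, then $z\in V_n$;
\item $|\supp\psi_i(z)|-1\le g_i(z)$;
\item $\sum_{i=1}^mg_i(z)\le\ord(\mathcal V,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity $(\chi_n)$ with $\{\chi_n>0\}\subset V_n$. Put $\lambda_{in}=2^{iJ+n}$ and
\[
 s_{in}(z)=\frac{e^{\lambda_{in}}\chi_n(z)}{\max_{n'}e^{\lambda_{in'}}\chi_{n'}(z)}\in[0,1].
\]
Fix $z$. Form the bipartite graph on $\{1,\dots,m\}\sqcup\{n:\chi_n(z)>0\}$ in which $i$ is joined to $n$ when $s_{in}(z)>e^{-1/m}$.

This graph has no cycle. Indeed, a cycle has at most $2m$ edges, so the alternating sum of the numbers $\log s_{in}(z)\in(-1/m,0]$ along it has absolute value less than $1$. The terms $\log\chi_n(z)$ and the denominators cancel in this sum. What remains is a signed sum of distinct powers of $2$, which is a nonzero integer.

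The graph is thus a forest, and has at most $m+\ord(\mathcal V,z)$ edges. Choose $t_0\in(e^{-1/m},1)$ and a continuous $\zeta:[0,1]\to[0,1]$ that vanishes on $[0,e^{-1/m}]$ and equals $1$ on $[t_0,1]$. Define
\[
 \psi_i=\Bigl(\frac{(s_{in}-t_0)_+}{\sum_{n'}(s_{in'}-t_0)_+}\Bigr)_{n=1}^J,
 \qquad g_i=\sum_{n=1}^J\zeta(s_{in})-1 .
\]
Since $\max_ns_{in}=1$, the denominator is positive and $g_i\ge0$. Properties (i) and (ii) are immediate. For (iii), note that $g_i(z)+1$ is at most the degree of $i$ in the forest.
\end{proof}

\section{Collisions and generic superpositions}\label{sec:super}

\subsection{The collision inequality}
The following statement concerns one channel. It is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:collision}
Let $k,J,r_0\ge1$ be integers and let $0<\eps<1/5$. There is a finitely supported probability vector $(\pi_t)_{t\in\Z}$, depending only on these four numbers, which is a convex combination of uniform distributions on intervals of length $r_0$ and has the following property.

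Let $\psi_p:X_p\to\Delta^{J-1}$ and $g_p:X_p\to[0,J]$ be continuous, with $|\supp\psi_p|-1\le g_p$, and let $\alpha_p\in\R^J$. Let $E\subset X\times X$ be compact, and suppose that for each $(x,y)\in E$ there is $p$ with $\psi_p(x)\ne\psi_p(y)$. Put
\[
 \theta=\sum_{t\in\Z}\pi_t\sum_{p=1}^kg_p\circ T^t .
\]
Then there are $\varphi_p\in C(X_p)$, arbitrarily close to $\langle\alpha_p,\psi_p\rangle$, such that $f=\sum_p\varphi_p$ satisfies
\begin{equation}\label{eq:collision}
 (x,y)\in E,\quad f^\Z(x)=f^\Z(y)\quad\Longrightarrow\quad\theta(x)+\theta(y)\ge1-5\eps .
\end{equation}
\end{proposition}

\subsection{One step of the approximation}
Assume the hypothesis of Theorem~\ref{thm:main}, and set
\[
 a=\frac12\Bigl(d_*+\frac m2\Bigr),\qquad
 \gamma=\frac12\Bigl(\frac m2-a\Bigr),\qquad
 \kappa=\frac{\gamma}{4m^2}.
\]
For a family $\varphi=(\varphi_{ip})$, write $f_i=\sum_p\varphi_{ip}$.

\begin{proposition}\label{prop:step}
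Let $F\in C(X)$ with $\|F\|_\infty\le1$. For a dense set of families $\varphi$ there are $H_i\in C(\R^\Z)$ with $\|H_i\|_\infty\le1$ and
\[
 \Bigl\|F-\sum_{i=1}^mH_i\circ f_i^\Z\Bigr\|_\infty\le1-\kappa .
\]
\end{proposition}

\begin{proof}[Proof given Proposition~\ref{prop:collision}]
Fix a family $(\varphi^0_{ip})$ and $\xi>0$. Choose $a_p>\ddim(X_p,T_p)$ with $\sum_pa_p=a$. By the definition of $\ddim$, there are open covers $\mathcal V_p$ of $X_p$ such that:
\begin{itemize}[leftmargin=*]
\item each $\varphi^0_{ip}$ oscillates by less than $\xi$ on members of $\mathcal V_p$;
\item $F$ oscillates by less than $1$ on products of members of $\mathcal V_1,\dots,\mathcal V_k$;
\item $\sup_\mu\int\ord(\mathcal V_p,z)\,d\mu(z)<a_p$.
\end{itemize}
Adding empty sets, we may assume that all these covers have $J$ members. Lemma~\ref{lem:split} gives maps $\psi_{ip}$ and $g_{ip}$. By Lemma~\ref{lem:avg}, there is $r_0$ such that
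\begin{equation}\label{eq:budget}
 A_{r_0}\Bigl(\sum_{i=1}^mg_{ip}\Bigr)\le a_p\qquad(1\le p\le k).
\end{equation}
Let $\alpha_{ip}\in\R^J$ list one value of $\varphi^0_{ip}$ on each member of $\mathcal V_p$, with the entry $0$ for empty members. Then $\|\langle\alpha_{ip},\psi_{ip}\rangle-\varphi^0_{ip}\|_\infty<\xi$.

Put $X^+=\{F\ge1/2\}$, $X^-=\{F\le-1/2\}$ and $E=X^+\times X^-$. Fix $i$. If $\psi_{ip}(x)=\psi_{ip}(y)$ for all $p$, then $x$ and $y$ lie in a common product of members of the covers, so $(x,y)\notin E$. We may therefore apply Proposition~\ref{prop:collision} to each channel, with $\eps=2\gamma/(5m)$. We obtain $\varphi_{ip}$ within $2\xi$ of $\varphi^0_{ip}$ and continuous functions $\theta_i\ge0$ satisfying \eqref{eq:collision}. The vector $\pi$ is the same for all channels, so \eqref{eq:budget} gives
\begin{equation}\label{eq:sumtheta}
 \sum_{i=1}^m\theta_i\le a .
\end{equation}

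Let $\beta=(1-5\eps)/2$. For $w\in\R^\Z$ define
\begin{align*}
 u_i(w)&=\max\bigl(\{-m\}\cup\{\beta-\theta_i(x):x\in X^+,\ f_i^\Z(x)=w\}\bigr),\\
 v_i(w)&=\min\bigl(\{m\}\cup\{\theta_i(y)-\beta:y\in X^-,\ f_i^\Z(y)=w\}\bigr).
\end{align*}
By compactness, $u_i$ is upper and $v_i$ is lower semicontinuous. We have $|\beta-\theta_i|\le m$, and so \eqref{eq:collision} says that $u_i\le v_i$. Insert a continuous $h_i$ between them. Then $|h_i|\le m$. By \eqref{eq:sumtheta}, the function $\sum_ih_i\circ f_i^\Z$ is at least $m\beta-a=\gamma$ on $X^+$ and at most $-\gamma$ on $X^-$.

Take $H_i=h_i/(4m^2)$, so that $|\sum_iH_i\circ f_i^\Z|\le1/4$. The error $|F-\sum_iH_i\circ f_i^\Z|$ is at most $1-\kappa$ on $X^+\cup X^-$, and at most $3/4\le1-\kappa$ elsewhere.
\end{proof}

\subsection{Proofs of the main results}
The category argument below follows Kahane's proof of Kolmogorov's theorem \cite{Kah}.

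\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal F$ be a countable dense subset of the unit ball of $C(X)$. For $F\in\mathcal F$, let $U_F$ consist of the families $\varphi$ for which there are $H_i\in C(\R^\Z)$ with $\|H_i\|_\infty\le1$ and
\[
 \Bigl\|F-\sum_iH_i\circ f_i^\Z\Bigr\|_\infty<1-\frac\kappa2 .
\]
This set is open, because each $H_i$ is uniformly continuous on every cube $[-R,R]^\Z$. It is dense by Proposition~\ref{prop:step}. Hence $\bigcap_{F\in\mathcal F}U_F$ is a dense $G_\delta$ set.

Fix $\varphi$ in this intersection. By density and scaling, every $F\in C(X)$ is within $(1-\kappa/4)\|F\|_\infty$ of a sum $\sum_iH_i\circ f_i^\Z$ with $\|H_i\|_\infty\le\|F\|_\infty$. Apply this to the error, repeat, and add the outer functions. The series converge uniformly, and give the representation with $C=4/\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:op}]
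Apply Theorem~\ref{thm:main} with $X_p=[0,1]^\Z$ and $m=2k+1$, and let $\Phi_{ip}=\varphi_{ip}^\Z$. Given $\Psi$, represent its zeroth coordinate $F(x)=\Psi(x)_0$ and put $\Psi_i=H_i^\Z$. The two sides of the asserted identity are operators with the same zeroth coordinate, so they are equal.

For optimality, suppose that operators $\Phi_1,\dots,\Phi_m$ are such that every $\Psi$ equals $\sum_i\Psi_i\circ\Phi_i$ for some operators $\Psi_i$. Operators send constant sequences to constant sequences. On constants, $\Phi_i$ thus defines some $f_i\in C([0,1]^k)$. Given $F\in C([0,1]^k)$, take the operator that applies $F$ at each time and restrict its representation to constants. This gives $F=\sum_{i=1}^mh_i\circ f_i$ with $h_i\in C(\R)$. By Sternfeld's theorem \cite{Ste}, $m\ge2k+1$ when $k\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Take $k=1$ in Theorem~\ref{thm:main}. The set $C(X,(0,1)^m)$ is open in $C(X,\R^m)$, and is open and dense in $C(X,[0,1]^m)$. So the conclusion holds generically in the latter space. If $\|F\|_\infty\le1$, then
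\[
 \Bigl|\int F\,d\nu\Bigr|=\Bigl|\sum_i\int H_i\,d(f_i^\Z)_*\nu\Bigr|\le C\sum_i\bigl\|(f_i^\Z)_*\nu\bigr\| .
\]
Take the supremum over $F$. The last assertion follows from the equality $\ddim=\mdim$ for infinite minimal systems.
\end{proof}

\section{Proof of Proposition~\ref{prop:collision}}\label{sec:proof}

We first give a linear algebra criterion for a pair to be separated by a generic perturbation. We then verify it for two kinds of pairs at each of finitely many scales. The final function is obtained by perturbing twice at each scale.

\subsection{Codes and overdetermined pairs}
A \textbf{track} is a continuous map $\sigma$ from one of the factors $X_p$ to a Euclidean space, together with finitely many affine subspaces that cover its image. A \textbf{symbol} is a pair $v=(\sigma,z)$ with $z$ in the image of $\sigma$. Its dimension $d(v)$ is the least dimension of one of these subspaces containing $z$. We write $d_\sigma(x)=d(\sigma,\sigma(x))$.

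A \textbf{slot} is a pair $(\sigma,c)$, where $\sigma$ is a track and $c\in\Z$. For a finite set $\mathcal S$ of slots, an $\mathcal S$-\textbf{code} is a function
\[
 f(x)=\sum_{(\sigma,c)\in\mathcal S}f_{\sigma,c}\bigl(\sigma(T^cx)\bigr),
\]
where the $f_{\sigma,c}$ are polynomials. Grouping the terms by factor writes $f$ as $\sum_p\varphi_p$ with $\varphi_p\in C(X_p)$. A code is called small if all these $\varphi_p$ are uniformly small.

Fix $x,y\in X$. For a symbol $v=(\sigma,z)$ put
\[
 h_v(t)=\1_{\{\sigma(T^tx)=z\}}-\1_{\{\sigma(T^ty)=z\}} .
\]
For finite $S\subset\Z$, let $M(S,\mathcal S)$ be the matrix with entries $h_v(s+c)$. Its rows are indexed by $s\in S$, and its columns by the pairs $(c,v)$ with $v=(\sigma,z)$ and $(\sigma,c)\in\mathcal S$. Only finitely many columns are nonzero. Let $V(S,\mathcal S)$ be the set of symbols that have a nonzero column.

\begin{definition}
The pair $(x,y)$ is \textbf{overdetermined} for $(\mathcal S,\mathcal S')$ on $W$ if there is $S\subset W$ with
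\[
 \sum_{v\in V(S,\mathcal S\cup\mathcal S')}d(v)<\rank M(S,\mathcal S').
\]
\end{definition}

The next lemma adapts the avoidance argument of \cite[Lemmas~5.1 and~5.2]{GL}.

\begin{lemma}\label{lem:generic}
Let $f$ be an $\mathcal S$-code, let $\mathcal S'$ be a finite set of slots, and let $W\subset\Z$ be finite. There are arbitrarily small $\mathcal S'$-codes $P$ such that $f+P$ separates on $W$ every pair that is overdetermined for $(\mathcal S,\mathcal S')$ on $W$.
\end{lemma}

\begin{proof}
Let $N=2|W|\,|\mathcal S\cup\mathcal S'|$. Let $\mathcal P$ be the finite-dimensional space of families $(P_{\sigma,c})_{(\sigma,c)\in\mathcal S'}$ of polynomials of degree at most $N$.

Take an overdetermined pair, with its set $S$. List $V(S,\mathcal S\cup\mathcal S')$ as $v_n=(\sigma_n,z_n)$, $1\le n\le e$, where $e\le N$. Choose a subspace $L_n\ni z_n$ of dimension $d(v_n)$ from the family attached to $\sigma_n$. If $f+P$ does not separate the pair on $W$, then for every $s\in S$
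\begin{equation}\label{eq:system}
 \sum_{\substack{n,c\\(\sigma_n,c)\in\mathcal S'}}h_{v_n}(s+c)P_{\sigma_n,c}(z_n)
 =-\sum_{\substack{n,c\\(\sigma_n,c)\in\mathcal S}}h_{v_n}(s+c)f_{\sigma_n,c}(z_n).
\end{equation}
The set $S$, the tracks $\sigma_n$, the subspaces $L_n$ and the integer coefficients in \eqref{eq:system} admit only finitely many possibilities. Fix one of them, and let $(z_n)$ range over the semialgebraic set
\[
 Z=\Bigl\{(z_n)\in\prod_nL_n:z_n\ne z_{n'}\text{ whenever }n\ne n'\text{ and }\sigma_n=\sigma_{n'}\Bigr\}.
\]
Polynomials of degree at most $N$ take arbitrary values at $N$ distinct points. So for each point of $Z$ the numbers $P_{\sigma_n,c}(z_n)$ can be prescribed freely, and \eqref{eq:system} is a linear system in $P$ of rank $\varrho=\rank M(S,\mathcal S')$.

The set of solutions in $Z\times\mathcal P$ is semialgebraic, of dimension at most $\dim Z+\dim\mathcal P-\varrho$. This is less than $\dim\mathcal P$, so its projection to $\mathcal P$ is nowhere dense. Choose $P$ near $0$ outside these finitely many projections.
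\end{proof}

\subsection{A rank estimate for windows of low load}
Set
\[
 q_0=2\lceil5/\eps\rceil+1,\qquad\rho=4(q_0+2).
\]
Let $\Sigma$ be a finite set of tracks. The \textbf{load} of $(x,y)$ at time $t$ is
\[
 \lambda_t=\sum_{v:\,h_v(t)\ne0}d(v)
 =\sum_{\substack{\sigma\in\Sigma\\ \sigma(T^tx)\ne\sigma(T^ty)}}\bigl(d_\sigma(T^tx)+d_\sigma(T^ty)\bigr),
\]
where $v$ runs over the symbols of tracks in $\Sigma$. Inequality \eqref{eq:core} below is the double counting of \cite[Lemma~5.5]{GL}. The rest of the proof controls the boundary symbols, within a window whose ratio to $r$ depends only on $\eps$.

\begin{lemma}\label{lem:low}
Let $r\ge1$ and $\Gamma=[-2r,2r)$, and let $(\mu_c)_{c\in\Gamma}$ be a probability vector. Suppose that $\sigma(x)\ne\sigma(y)$ for some $\sigma\in\Sigma$, and that
\begin{equation}\label{eq:low}
 \sum_{c\in\Gamma}\mu_c\lambda_{s+c}\le1-\eps\qquad\text{for }|s|\le(\rho-4)r .
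\end{equation}
Then $(x,y)$ is overdetermined for $(\Sigma\times\Gamma,\Sigma\times\Gamma)$ on $[-\rho r,\rho r]$.
\end{lemma}

\begin{proof}
Put $n=4r$, so that \eqref{eq:low} holds for $|s|\le(q_0+1)n$. For $1\le q\le q_0$ let
\[
 I_q=[-qn,qn],\qquad S_q=\{s:s+\Gamma\subset I_q\},\qquad\varrho_q=\rank M(S_q,\Sigma\times\Gamma).
\]
The set $V_q=V(S_q,\Sigma\times\Gamma)$ consists of the symbols $v$ for which $h_v$ is not identically zero on $I_q$. It is nonempty, so $\varrho_q\ge1$. We need $q$ with $\sum_{v\in V_q}d(v)<\varrho_q$.

First, for $2\le q\le q_0$,
\begin{equation}\label{eq:core}
 \sum_{v\in V_{q-1}}d(v)\le(1-\eps)\varrho_q .
\end{equation}
To see this, let $R\subset S_q$ index a basis of the row space. Fix $c\in\Gamma$ and $v\in V_{q-1}$, and take $t\in I_{q-1}$ with $h_v(t)\ne0$. The column $(c,v)$ is nonzero in the row $t-c\in S_q$, and hence in some row of $R$. Therefore $\sum_{v\in V_{q-1}}d(v)\le\sum_{s\in R}\lambda_{s+c}$. Averaging over $c$ with weights $\mu_c$ gives \eqref{eq:core}. If $V_q=V_{q-1}$ for some such $q$, we are done.

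Assume from now on that $V_q\ne V_{q-1}$ for all $2\le q\le q_0$. We claim that
\begin{equation}\label{eq:jump}
 \varrho_{q+1}\ge\varrho_{q-1}+n\qquad(2\le q<q_0).
\end{equation}
Take $v\in V_q\setminus V_{q-1}$, and take $t$ of least absolute value with $h_v(t)\ne0$. Then $n<|t|\le qn$. The rows $t-c$, $c\in\Gamma$, belong to $S_{q+1}$. On the columns $(c',v)$ they form the $n\times n$ matrix $(h_v(t-c+c'))_{c,c'}$. By the choice of $t$, this matrix is triangular with nonzero diagonal. All rows of $S_{q-1}$ vanish on these columns, and \eqref{eq:jump} follows. In particular $\varrho_{q_0}\ge5n/\eps$.

Finally, let $I\subset I_{q_0}$ be an interval of length $n$. Summing \eqref{eq:low} over $s\in I-\Gamma$ gives $\sum_{t\in I}\lambda_t\le2n$. The set $I_{q_0}\setminus I_{q_0-1}$ consists of two such intervals. Hence
\[
 \sum_{v\in V_{q_0}}d(v)\le(1-\eps)\varrho_{q_0}+4n<\varrho_{q_0}.\qedhere
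\]
\end{proof}

\subsection{Scales, clocks and sparse tracks}
We now use the data of Proposition~\ref{prop:collision}. Put $\eta=\eps/(4k\rho)$. Choose an integer $b\ge8J/\eta$, and a multiple $Q$ of $b$ with
\begin{equation}\label{eq:Q}
 Q\ge8kJ\rho b/\eps .
\end{equation}
Define $r_j=r_0Q^j$ and $\Gamma_j=[-2r_j,2r_j)$ for $j\ge0$. For $j\ge1$ put $\ell_j=r_j/b$ and
\[
 u_{jp}=A_{r_j}A_{r_j}g_p,\qquad D_{jp}=(A_{r_j}g_p)\circ T^{r_j}-A_{r_j}g_p .
\]
These functions depend only on $x_p$. Since $0\le g_p\le J$, they satisfy
\begin{equation}\label{eq:slope}
 u_{jp}\circ T-u_{jp}=\frac{D_{jp}}{r_j},\qquad|D_{jp}|\le J,\qquad|D_{jp}\circ T-D_{jp}|\le\frac{2J}{r_j}.
\end{equation}
Thus $D_{jp}$ is the slope of the moving average $u_{jp}$. We measure its size near time $0$ by
\[
 \omega_{jp}=\max_{|\nu|\le\rho b}\bigl|D_{jp}\circ T^{\nu\ell_j}\bigr| ,
\]
where $\nu$ is an integer. As $2J/b\le\eta/4$, we obtain from \eqref{eq:slope}
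\begin{equation}\label{eq:slow}
 |\omega_{jp}\circ T^t-\omega_{jp}|\le\eta/4\qquad(|t|\le\ell_j).
\end{equation}
Every $t$ with $|t|\le\rho r_j$ is within $\ell_j$ of one of the times $\nu\ell_j$. Hence also
\begin{equation}\label{eq:flat}
 \omega_{jp}(x)\le\eta\quad\Longrightarrow\quad|u_{jp}(T^sx)-u_{jp}(x)|\le2\rho\eta\quad(|s|\le\rho r_j).
\end{equation}

Let $L$ be a large integer, to be fixed in Lemma~\ref{lem:sparse}. For $|\nu|\le\rho b$ define the open set
\[
 O_{jp\nu}=\Bigl\{z\in X_p:|D_{jp}(T^{\nu\ell_j}z)|>\frac\eta2,\ \ \#\Bigl\{1\le l<j:\omega_{lp}(z)>\frac\eta2\Bigr\}\ge L\Bigr\}.
\]
Choose a continuous $w_{jp\nu}\ge0$ on $X_p$ that is positive exactly on $O_{jp\nu}$, and put
\[
 \tau_{jp\nu}=w_{jp\nu}\cdot\bigl(u_{jp}\circ T^{\nu\ell_j},\ \psi_p\bigr):X_p\to\R^{J+1}.
\]
We make this a track using the subspaces $\{0\}$ and $\R^{J+1}$, and call it a \textbf{sparse track} of level $j$. We make $\psi_p$ a track using the affine spans of the faces of $\Delta^{J-1}$, so that $d_{\psi_p}\le g_p$. Let $\Sigma_j$ consist of $\psi_1,\dots,\psi_k$ and all sparse tracks of level at most $j$.

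\begin{lemma}\label{lem:clock}
Let $\tau=\tau_{jp\nu}$ and $\tau(x)\ne0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\tau(y)=\tau(x)$, then $\psi_p(y)=\psi_p(x)$.
\item If $0<|t|\le2\ell_j$, then $\tau(T^tx)\ne\tau(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last $J$ coordinates of $\tau$ add up to $w_{jp\nu}$. So a nonzero value of $\tau$ determines both $\psi_p$ and $u_{jp}\circ T^{\nu\ell_j}$. This proves (i).

For (ii), put $x'=T^{\nu\ell_j}x$, so that $|D_{jp}(x')|>\eta/2$. By \eqref{eq:slope}, $D_{jp}(T^tx')$ differs from $D_{jp}(x')$ by at most $4J/b\le\eta/2$ when $|t|\le2\ell_j$. It therefore has constant nonzero sign, and $t\mapsto u_{jp}(T^tx')$ is strictly monotone in this range.
\end{proof}

The next lemma says that all sparse tracks together cost almost nothing. It combines a standard square function bound for ergodic averages (compare \cite{JKRW}) with the second moment step of the John--Nirenberg argument \cite{JN}. Let $e_j$ be the sum of the functions $d_\tau$ over all sparse tracks $\tau$ of level at most $j$.

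\begin{lemma}\label{lem:sparse}
There is $L$, depending only on $k,J,\eps$, such that for all $j\ge1$, all $x\in X$ and all intervals $I$ with $|I|\ge\ell_j$,
\[
 \sum_{t\in I}e_j(T^tx)\le\frac{\eps}{10b}\,|I| .
\]
\end{lemma}

\begin{proof}
Fix $p$ and $x$. Let $\beta_l(t)$ and $\beta'_l(t)$ be the indicators of the conditions $\omega_{lp}(T^tx)>\eta/2$ and $\omega_{lp}(T^tx)>\eta/4$, respectively. We first show that
\begin{equation}\label{eq:carleson}
 \sum_{t\in I}\sum_{l\le j}\beta'_l(t)\le C_1|I|\qquad\text{whenever }|I|\ge\ell_j,
\end{equation}
with $C_1$ depending only on $J,\eta,\rho,b$.

The sequence $D_{lp}(T^tx)$ is obtained from $g_p(T^tx)$ by a convolution whose Fourier multiplier has modulus
\[
 \frac{|e^{ir_l\xi}-1|^2}{s_l}\le\min\Bigl\{s_l,\frac4{s_l}\Bigr\},\qquad s_l=r_l|e^{i\xi}-1| .
\]
Since $r_{l+1}\ge2r_l$, the squares of these bounds add up to at most $11$. Let $I'$ and $I''$ be the intervals obtained by extending $I$ at both ends by $\rho r_j$ and $(\rho+2)r_j$, respectively. For $t\in I'$ and $l\le j$, the number $D_{lp}(T^tx)$ depends only on the values of $g_p$ at times in $I''$. Set the values outside $I''$ to zero and apply Plancherel's theorem to get
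\[
 \sum_{l\le j}\sum_{t\in I'}D_{lp}(T^tx)^2\le11J^2|I''|\le11J^2\bigl(1+2(\rho+2)b\bigr)|I| .
\]
Now \eqref{eq:carleson} follows from $\beta'_l(t)\le16\eta^{-2}\sum_{|\nu|\le\rho b}D_{lp}(T^{t+\nu\ell_l}x)^2$.

Put $N_l=\sum_{l'<l}\beta_{l'}$. Fix $l\le j$ and cut $\Z$ into blocks of length $\ell_l$. If $\beta_l$ is nonzero somewhere on a block $B$, then $\beta'_l=1$ on $B$ by \eqref{eq:slow}. Applying \eqref{eq:carleson} to $B$, we conclude that on every block
\[
 \sum_{t\in B}\beta_l(t)N_l(t)\le C_1\sum_{t\in B}\beta'_l(t).
\]
For all $l\le j$, the blocks that meet $I$ lie in one interval of length $|I|+2\ell_j\le3|I|$. A second application of \eqref{eq:carleson} gives
\[
 \sum_{t\in I}\sum_{l\le j}\beta_l(t)N_l(t)\le3C_1^2|I| .
\]
If $\tau_{lp\nu}(T^tx)\ne0$, then $\beta_l(t)N_l(t)\ge L$. Summing over $p$ and $\nu$, we obtain
\[
 \sum_{t\in I}e_j(T^tx)\le\frac{3C_1^2\,k(J+1)(2\rho b+1)}{L}\,|I| .
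\]
It remains to take $L$ large.
\end{proof}

\subsection{Two families of overdetermined pairs}
Put
\[
 \Theta_j(x,y)=\sum_{p=1}^k\bigl(u_{jp}(x)+u_{jp}(y)\bigr),\qquad W_j=[-\rho r_j,\rho r_j].
\]
For $\delta\ge0$, let $\mathcal A_j(\delta)$ be the set of $(x,y)\in E$ such that $\Theta_j(x,y)\le1-4\eps$ and, for every $p$, at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\omega_{jp}(x)\le\eta$ and $\omega_{jp}(y)\le\eta$;
\item $\|\psi_p(T^tx)-\psi_p(T^ty)\|\le\delta$ for all $t\in W_j$.
\end{enumerate}
These sets are compact, and they decrease to $\mathcal A_j(0)$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:A}
Every pair in $\mathcal A_j(0)$ is overdetermined for $(\Sigma_j\times\Gamma_j,\Sigma_j\times\Gamma_j)$ on $W_j$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:low} with $r=r_j$ and $\Sigma=\Sigma_j$, taking for $\mu$ the kernel of $A_{r_j}A_{r_j}$. This kernel is supported in $[0,2r_j)$, and is an average of uniform distributions on intervals of length $r_j$. Some $\psi_p$ differs at $x$ and $y$, since $(x,y)\in E$.

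Let $|s|\le(\rho-4)r_j$, and consider the left side of \eqref{eq:low}. A track $\psi_p$ satisfying (b) contributes nothing. A track satisfying (a) contributes at most
\[
 u_{jp}(T^sx)+u_{jp}(T^sy)\le u_{jp}(x)+u_{jp}(y)+4\rho\eta,
\]
by \eqref{eq:flat}. The sparse tracks contribute at most $\eps$, by Lemma~\ref{lem:sparse}. The total is at most $\Theta_j(x,y)+4k\rho\eta+\eps\le1-2\eps$.
\end{proof}

Next define the closed set
\[
 R_{jp}=\Bigl\{x\in X:\omega_{jp}(x)\ge\frac{3\eta}4,\ \ \#\Bigl\{1\le l<j:\omega_{lp}(x)\ge\frac{3\eta}4\Bigr\}\ge L\Bigr\}.
\]
At each point of $R_{jp}$, some $\tau_{jp\nu}$ is nonzero. For $\delta>0$, let $\mathcal B_j(\delta)$ be the compact set of $(x,y)\in X\times X$ such that $\Theta_j(x,y)\le1-3\eps$ and, for some $p$,
\[
 \{x,y\}\cap R_{jp}\ne\emptyset\qquad\text{and}\qquad\|\psi_p(x)-\psi_p(y)\|\ge\delta .
\]
Here only an average of the dimension is assumed to be low. The clock supplies full rank on any short window, much as the anchor coordinates do in \cite[Lemma~5.3]{GL}.

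\begin{lemma}\label{lem:B}
Let $\mathcal S=\Sigma_{j-1}\times\Gamma_{j-1}$ and $\mathcal S'=(\Sigma_j\setminus\Sigma_{j-1})\times\Gamma_j$. Every pair in $\mathcal B_j(\delta)$ is overdetermined for $(\mathcal S,\mathcal S')$ on $W_j$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $\ell=\ell_j$. Since $\ell$ divides $r$, the kernel of $A_rA_r$ is an average of uniform distributions on intervals of length $\ell$ inside $[0,2r)$. One of these intervals, $S$, satisfies
\[
 \sum_{t\in S}\sum_p\bigl(g_p(T^tx)+g_p(T^ty)\bigr)\le(1-3\eps)\ell .
\]

We bound the total dimension of $V(S,\mathcal S\cup\mathcal S')$. Its symbols from the tracks $\psi_p$ occur at times in $S+\Gamma_{j-1}$. This set has at most $4r_{j-1}$ times outside $S$. By \eqref{eq:Q}, these symbols have total dimension at most
\[
 (1-3\eps)\ell+8kJr_{j-1}\le(1-2\eps)\ell .
\]
The symbols from sparse tracks occur in the interval $S+\Gamma_j$, of length at most $5r$. By Lemma~\ref{lem:sparse}, applied to $x$ and to $y$, they have total dimension at most $\eps\ell$. The sum is less than $\ell$.

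It remains to show that $M(S,\mathcal S')$ has rank $\ell$. By symmetry we may assume that $x\in R_{jp}$ and $\psi_p(x)\ne\psi_p(y)$. Choose $\tau=\tau_{jp\nu}$ with $\tau(x)\ne0$, and let $v=(\tau,\tau(x))$. We use Lemma~\ref{lem:clock} on the interval $|t|<\ell$. The value $\tau(x)$ occurs there along the orbit of $x$ only at $t=0$. Along the orbit of $y$ it occurs at most once, and not at $t=0$. Thus on this interval $h_v$ equals $\1_{\{0\}}$ or $\1_{\{0\}}-\1_{\{t_0\}}$ with $t_0\ne0$.

The columns $(-s',v)$, $s'\in S$, are present in $M(S,\mathcal S')$. They form the matrix $(h_v(s-s'))_{s,s'\in S}$, which is triangular with unit diagonal.
\end{proof}

\subsection{Construction of the perturbation}

\begin{proof}[Proof of Proposition~\ref{prop:collision}]
Choose an integer $K\ge2k(L+1)/\eps$. Let $\pi$ be the average of the kernels of $A_{r_j}A_{r_j}$ over $1\le j\le K$. All these choices can be made in terms of $k,J,\eps,r_0$ alone. Since $r_0$ divides each $r_j$, the vector $\pi$ has the required form. Moreover,
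\begin{equation}\label{eq:theta}
 \theta(x)+\theta(y)=\frac1K\sum_{j=1}^K\Theta_j(x,y).
\end{equation}

Start with the $\Sigma_0\times\Gamma_0$-code $\sum_p\langle\alpha_p,\psi_p\rangle$, and put $\delta_0=1$. For $j=1,\dots,K$ we make two perturbations. At the beginning of stage $j$ the current function is a $\Sigma_{j-1}\times\Gamma_{j-1}$-code.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item By Lemmas~\ref{lem:generic} and~\ref{lem:B}, we add a small code so that all pairs in $\mathcal B_j(\delta_{j-1})$ are separated on $W_j$. The result is a $\Sigma_j\times\Gamma_j$-code.
\item By Lemmas~\ref{lem:generic} and~\ref{lem:A}, we add a small $\Sigma_j\times\Gamma_j$-code so that all pairs in $\mathcal A_j(0)$ are separated on $W_j$. The pairs not separated on $W_j$ form a closed set. By compactness, it misses $\mathcal A_j(\delta_j)$ for some $0<\delta_j\le\delta_{j-1}$.
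\end{enumerate}
Each perturbation is taken small enough to preserve separation on the finitely many compact sets already treated. We end with a code $f=\sum_p\varphi_p$, where $\varphi_p$ is as close as we wish to $\langle\alpha_p,\psi_p\rangle$, such that
\begin{equation}\label{eq:final}
 f^\Z(x)\ne f^\Z(y)\quad\text{for all }(x,y)\in\bigcup_{j=1}^K\bigl(\mathcal A_j(\delta_j)\cup\mathcal B_j(\delta_{j-1})\bigr).
\end{equation}

Now let $(x,y)\in E$ with $f^\Z(x)=f^\Z(y)$, and put
\[
 \mathcal L=\{1\le j\le K:\Theta_j(x,y)\le1-4\eps\}.
\]
We claim that $|\mathcal L|\le2k(L+1)$. Suppose not. For each $p$ and each $z\in\{x,y\}$, mark the $L+1$ largest indices $j\in\mathcal L$ with $\omega_{jp}(z)>\eta$, or all of them if there are fewer. Some $l\in\mathcal L$ is never marked. We show that $(x,y)\in\mathcal A_l(\delta_l)$, contrary to \eqref{eq:final}.

Take $p$ for which alternative (a) fails at level $l$; say $\omega_{lp}(x)>\eta$. As $l$ is unmarked, there are indices
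\[
 l<j_1<\dots<j_{L+1}=:j
\]
in $\mathcal L$ with $\omega_{j_np}(x)>\eta$ for every $n$. Let $t\in W_l$. By \eqref{eq:Q}, $|t|\le\rho r_l\le\ell_{j_n}$ for every $n$. So \eqref{eq:slow} gives $T^tx\in R_{jp}$. By \eqref{eq:slope} and \eqref{eq:Q},
\[
 \Theta_j(T^tx,T^ty)\le\Theta_j(x,y)+\frac{2kJ\rho r_l}{r_j}\le1-3\eps .
\]
The points $T^tx$ and $T^ty$ have the same image under $f^\Z$, so by \eqref{eq:final} they do not form a pair in $\mathcal B_j(\delta_{j-1})$. It follows that
\[
 \|\psi_p(T^tx)-\psi_p(T^ty)\|<\delta_{j-1}\le\delta_l .
\]
Thus alternative (b) holds for $p$ with $\delta=\delta_l$. The case $\omega_{lp}(y)>\eta$ is symmetric. Hence $(x,y)\in\mathcal A_l(\delta_l)$, and the claim is proved.

Consequently $|\mathcal L|\le\eps K$. Since every $\Theta_j$ is nonnegative, \eqref{eq:theta} gives
\[
 \theta(x)+\theta(y)\ge(1-\eps)(1-4\eps)\ge1-5\eps .\qedhere
\]
\end{proof}

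\end{document}
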